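\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\ol}{\overline}

\begin{document}
\title{Chirality groups of chiral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chiral abstract polytope has all possible rotations and no reflections, and its chirality group measures how far it is from its mirror image.
For every $n\geq 3$ we characterise the finite groups $X$ that are chirality groups of chiral $n$-polytopes, by a condition that can be checked inside $\Aut(X)$.
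It follows that a non-trivial finite group occurs in every rank if and only if it is abelian, and that every integer greater than $1$ is a chirality index in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Abstract polytopes are ranked posets modelled on the face lattices of convex polytopes; those of rank $3$ are maps on surfaces. A polytope is \emph{regular} if its automorphism group is transitive on flags. It is \emph{chiral} if there are two flag orbits and adjacent flags always lie in different ones. The basic theory of chiral polytopes is due to Schulte and Weiss \cite{SW}.

Chirality comes in degrees. The automorphism group of a chiral polytope $\cP$ has a smallest normal subgroup $X(\cP)$ such that the quotient of $\cP$ by it is isomorphic to its own mirror image. This subgroup is the \emph{chirality group} of $\cP$, and its order is the \emph{chirality index}.

Breda d'Azevedo, Jones, Nedela and \v Skoviera studied these invariants for maps and hypermaps in \cite{BJNS}, where they took up the problem of which groups occur. They showed that every finite abelian group is the chirality group of a hypermap, and that many non-abelian groups, among them the symmetric and dihedral ones, are not. The general case was left open. In \cite{BJS} the invariant was carried over to polytopes, and there and in \cite{Cun} it is the main tool for deciding whether a mix of polytopes is chiral. See also \cite[Section 3.1]{CP}.

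In high rank it is difficult to build chiral polytopes at all. Pellicer proved in \cite{Pel10} that they exist in every rank. Examples with alternating and symmetric groups appear in \cite{CHOP,CHO}, and the simple groups of chiral polyhedra are studied in \cite{LL}. When the automorphism group is simple, it is its own chirality group. In \cite{MT}, Montero and Toledo build chiral polytopes whose facets are cubic toroids. They link many copies of a set of flags in a cycle, so that one word has an orbit of large prime length while its mirror image has only short orbits. This shows that the chirality group is non-trivial, but does not identify it. We know of no earlier characterisation of chirality groups, even in rank $3$.

We solve the problem for finite groups in all ranks. A version with prescribed facets is given in Theorem~\ref{thm:facets}.

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $X$ be a non-trivial finite group. The following are equivalent.
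\begin{enumerate}
\item $X$ is the chirality group of a chiral $n$-polytope.
\item $X$ is the chirality group of infinitely many finite chiral $n$-polytopes with regular facets.
\item There are $\alpha_1,\dots,\alpha_{n-1}\in\Aut(X)$, with $(\alpha_i\alpha_{i+1}\cdots\alpha_j)^2=1$ for all $i<j$, such that the subgroup of $\Aut(X)\times\Aut(X)$ generated by
\[(\alpha_1,\alpha_1^{-1}),\quad(\alpha_2,\alpha_1^2\alpha_2),\quad(\alpha_i,\alpha_i)\ \ (3\leq i\leq n-1)\]
contains $\Inn(X)\times 1$.
\end{enumerate}
\end{thm}

Condition (3) is a finite test, and it involves no intersection property. In form it resembles the theorem of Gasch\"utz and Eick \cite{Eick}, by which a finite group $X$ is a Frattini subgroup if and only if $\Inn(X)$ lies in the Frattini subgroup of $\Aut(X)$.

\begin{coro}\label{cor:main}
Let $n\geq 3$ and let $X$ be a non-trivial finite group.
\begin{enumerate}
\item If $X$ is abelian, then it is the chirality group of a finite chiral $n$-polytope. In particular, every integer greater than $1$ is a chirality index in rank $n$.
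\item If $X$ is non-abelian and is a chirality group in rank $n$, then $n\leq 3+6\log_2|\Aut(X)|$.
\item If $X/Z(X)$ is a non-abelian simple group and is the automorphism group of a chiral $n$-polytope, then $X$ is a chirality group in rank $n$.
\end{enumerate}
\end{coro}

As in \cite{MT}, we link copies of a set of flags, and use a large prime to separate a word from its mirror images. Here such words serve as corrections, which adjust the chirality group one flag at a time until it is exactly $X$.

\section{Preliminaries}

\subsection{Regular abstract polytopes}
Our reference is \cite{MS}. Let
\[W_n=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\ (r_ir_j)^2=1\text{ for }|i-j|\geq2\rangle .\]
We identify $W_{n-1}$ with $\langle r_0,\dots,r_{n-2}\rangle\leq W_n$. A quotient $\langle\rho_0,\dots,\rho_{n-1}\rangle$ of $W_n$ in which the $\rho_i$ are involutions is a \emph{string C-group} if
\[\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle\]
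for all $I$ and $J$. String C-groups are the automorphism groups of regular $n$-polytopes. The subgroups $\langle\rho_0,\dots,\rho_{n-2}\rangle$ and $\langle\rho_1,\dots,\rho_{n-1}\rangle$ are the stabilisers of the base facet and the base vertex.

\begin{lem}[{\cite[2E16, 2E17]{MS}}]\label{lem:Cgroup}
Let $\Gamma=\langle\rho_0,\dots,\rho_{n-1}\rangle$ be a quotient of $W_n$ in which the $\rho_i$ are involutions, and let $\Gamma'=\langle\rho_0,\dots,\rho_{n-2}\rangle$. Each of the following implies that $\Gamma$ is a string C-group.
\begin{enumerate}
\item $\Gamma'$ is a string C-group, and $\Gamma'\cap\langle\rho_j,\dots,\rho_{n-1}\rangle=\langle\rho_j,\dots,\rho_{n-2}\rangle$ for $1\leq j\leq n-1$.
\item There is a homomorphism of $\Gamma$ onto a string C-group of rank $n$ that respects the generators and is injective on $\Gamma'$.
\end{enumerate}
\end{lem}

\subsection{Rotary polytopes}
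The even subgroup $W_n^+$ is generated by the elements $s_i=r_{i-1}r_i$, with defining relations $(s_i\cdots s_j)^2=1$ for $i<j$. We write $\ol g=r_0gr_0$, and use the same notation for subgroups. Then
\begin{equation}\label{eq:mirror}
\ol{s_1}=s_1^{-1},\qquad \ol{s_2}=s_1^2s_2,\qquad \ol{s_i}=s_i\quad(i\geq3).
\end{equation}
A regular polytope with group $W_n/M$ is \emph{orientably regular} if $M\leq W_n^+$. The rotation group of a chiral or orientably regular $n$-polytope is $W_n^+/N$ for a normal subgroup $N$ of $W_n^+$, and the polytope is chiral if and only if $N\neq\ol N$.

\begin{lem}[{\cite[Theorem 1 and Lemma 10]{SW}}]\label{lem:rotary}
Let $n\geq 3$ and $N\trianglelefteq W_n^+$, and assume that each $\sigma_i=s_iN$ has order at least $3$. Suppose that $\sigma_1,\dots,\sigma_{n-2}$ are the distinguished generators of the rotation group of an orientably regular polytope $\cK$, and that
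\begin{equation}\label{eq:IP}
\langle\sigma_1,\dots,\sigma_{n-2}\rangle\cap\langle\sigma_j,\dots,\sigma_{n-1}\rangle=\langle\sigma_j,\dots,\sigma_{n-2}\rangle\qquad(2\leq j\leq n-1).
\end{equation}
Then $W_n^+/N$ is the rotation group of a chiral or orientably regular $n$-polytope with facets isomorphic to $\cK$.
\end{lem}

\subsection{Extensions of regular polytopes}
An \emph{extension} of $\cK$ is a polytope all of whose facets are isomorphic to $\cK$. Let $\cK$ be a finite orientably regular $(n-1)$-polytope with group $G=W_{n-1}/M$ and facet stabiliser $H$. Let $\Pi(\cK)$ be the quotient of $W_n$ by the normal closure of $M$. Comparing presentations gives
\begin{equation}\label{eq:amalgam}
\Pi(\cK)=G*_H\bigl(H\times\langle r_{n-1}\rangle\bigr).
\end{equation}
This is the group of Schulte's universal extension \cite{Sch}. Since $M=\ol M$, the normal closures of $M$ in $W_n$ and in $W_n^+$ agree. Hence the rotation group of any chiral extension of $\cK$ is a quotient of the even subgroup of $\Pi(\cK)$.

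\begin{lem}\label{lem:free}
Let $\Pi(\cK)\to Q$ be an epimorphism onto a finite group that is injective on both factors in \eqref{eq:amalgam}. Then its kernel is free of rank
\[1+|Q|\Bigl(\frac1{2|H|}-\frac1{|G|}\Bigr).\]
\end{lem}

\begin{proof}
The kernel acts freely on the tree of the amalgam \cite{Serre}. The quotient graph has $|Q|/|G|+|Q|/(2|H|)$ vertices and $|Q|/|H|$ edges.
\end{proof}

\section{Chirality groups and admissible groups}

Call a group $\Pi$ \emph{signed} if it is generated by involutions $r_0,\dots,r_{n-1}$ and the words of even length form a subgroup $\Pi^+$ of index $2$. Both $W_n$ and $\Pi(\cK)$ are signed. We keep the notation $\ol g=r_0gr_0$. If $N\trianglelefteq\Pi^+$, then $wNw^{-1}=\ol N$ for every $w\in\Pi\setminus\Pi^+$. Put
\[X(N)=\ol N/(N\cap\ol N)\cong N\ol N/N .\]
The chirality group of a chiral polytope with group $\Pi^+/N$ is $X(N)$.

\begin{defn}
A finite group $X$ is \emph{$\Pi$-admissible} if there is a homomorphism $\phi\colon\Pi^+\to\Aut(X)$ whose kernel $C$ satisfies $\Inn(X)\leq\phi(\ol C)$.
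\end{defn}

The group $\phi(\ol C)$ is normal in the image of $\phi$, and it is trivial only if $C=\ol C$. It consists of the $\alpha$ such that $(\alpha,1)=(\phi(g),\phi(\ol g))$ for some $g\in\Pi^+$. By \eqref{eq:mirror}, condition (3) of Theorem~\ref{thm:main} therefore says that $X$ is $W_n$-admissible.

\begin{prop}\label{prop:necessary}
If $N\trianglelefteq\Pi^+$ and $X(N)$ is finite, then $X(N)$ is $\Pi$-admissible.
\end{prop}

\begin{proof}
Let $\phi$ be the action of $\Pi^+$ on $X(N)$ by conjugation, with kernel $C$. As $[N,\ol N]\leq N\cap\ol N$, we have $N\leq C$. Thus $\phi(\ol C)$ contains $\phi(\ol N)=\Inn(X(N))$.
\end{proof}

Before turning to the converse, we apply the test to some groups.

\begin{prop}\label{prop:examples}
Let $X$ be a finite group.
\begin{enumerate}
\item If $X$ is abelian, then it is $\Pi$-admissible for every signed group $\Pi$.
\item If $X$ is non-abelian and $W_n$-admissible, then $n\leq3+6\log_2|\Aut(X)|$.
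\item If $X/Z(X)$ is non-abelian simple and is the group of a chiral $n$-polytope, then $X$ is $W_n$-admissible.
\item If $X$ is the Heisenberg group of order $q^3$, with $q$ an odd prime, then $X$ is $W_3$-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\phi$ trivial.

(2) Here $C\neq\ol C$. The group $\Gamma=W_n/(C\cap\ol C)=\langle\rho_0,\dots,\rho_{n-1}\rangle$ has order at most $2|\Aut(X)|^2$. No $\rho_i$ is central in $\Gamma$, since $r_iCr_i=\ol C$. If $\rho_i$ belonged to $\langle\rho_0,\dots,\rho_{i-3}\rangle$, it would commute with $\rho_{i\pm1}$ and so be central. Hence the chain
\[1<\langle\rho_0\rangle<\langle\rho_0,\dots,\rho_3\rangle<\langle\rho_0,\dots,\rho_6\rangle<\cdots\]
is strict, and $|\Gamma|\geq2^{n/3}$.

(3) The polytope gives an epimorphism $\phi\colon W_n^+\to\Inn(X)$ with $C\neq\ol C$. By simplicity, $\phi(\ol C)=\Inn(X)$.

(4) We have $\Aut(X)\cong\bF_q^2\rtimes\mathrm{GL}_2(q)$, with $\Inn(X)$ as the group of translations. This contains $A=\mathrm{AGL}_1(q^2)$. Let $\lambda$ generate $\bF_{q^2}^*$. Define $\phi$ by sending $s_1$ to $v\mapsto\lambda v$ and $s_1s_2$ to $v\mapsto1-v$; these maps generate $A$ and describe one of the complete maps of Biggs \cite{Biggs}. If $C=\ol C$, then an automorphism of $A$ inverts $\phi(s_1)$. Its restriction to the translations shows that $\lambda^{-1}\in\{\lambda,\lambda^q\}$, which is impossible because $q^2-1>q+1$. So $\phi(\ol C)$ is a non-trivial normal subgroup of $A$, and it contains the translations.
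\end{proof}

\begin{rem}
Conjugation by $r_0$ inverts the generators $r_0r_i$ of $\Pi^+$, so $\ol C\leq C\,[\Pi^+,\Pi^+]$. Hence if $X$ is admissible, then $\Inn(X)$ lies in the derived subgroup of $\Aut(X)$. This excludes the non-abelian symmetric and dihedral groups in every rank, as in \cite{BJNS} for hypermaps.
\end{rem}

\section{Roomy polytopes}

To obtain the intersection property, we shall make our polytopes cover a regular polytope. A careless choice of that polytope could destroy part of the chirality group, so we want its group to be simple and very large. This section provides such polytopes.

\begin{defn}
Let $\cK$ be a finite orientably regular polytope of rank at least $2$, with group $G$ and facet stabiliser $H$. We call $\cK$ \emph{roomy} if it has at least $10|H|^3$ vertices and $H\cap hHh^{-1}=1$ for some $h\in G$.
\end{defn}

\begin{rem}\label{rem:toroids}
For fixed $d\geq 2$, the regular cubic toroids $\{4,3^{d-2},4\}_{(a^k,0^{d-k})}$ are roomy when $a$ is large. They have at least $a^d$ vertices, and $H$ is the group of the $d$-cube. For $h$ we may take the translation by $(1,2,\dots,d)$, the vector used in \cite{MT}.
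\end{rem}

The next proof adds one involution to a permutation representation of $G$, in the manner of \cite{Pel08}, and applies Jordan's theorem, as in \cite{CHOP,CHO}. As in \cite{MT}, the facets around one vertex are reserved for the intersection property.

\begin{prop}\label{prop:alternating}
Let $n\geq3$ and let $\cK$ be a roomy $(n-1)$-polytope with group $G=\langle\rho_0,\dots,\rho_{n-2}\rangle$. For infinitely many primes $\ell$ there are an embedding $G\leq A_\ell$ and an involution $\rho_{n-1}$ such that $A_\ell=\langle\rho_0,\dots,\rho_{n-1}\rangle$ is a string C-group.
\end{prop}

\begin{proof}
Let $V=\langle\rho_1,\dots,\rho_{n-2}\rangle$, so that $[G:V]\geq10|H|^3$. At most $|V|$ right cosets of $H$ meet $V$, so we can choose three distinct cosets $Ha$, $Hb$, $Hc$ disjoint from $V$. By Dirichlet's theorem there are infinitely many primes $\ell=(m+2)|G|+1$ with $m$ even and $m\geq2|H|$. Let $G$ act on the left on a set $\Omega$ of size $\ell$ consisting of
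\begin{itemize}
\item $m$ regular orbits $G\times\{i\}$, for $1\leq i\leq m$;
\item $2|H|$ orbits $(G/H)\times\{i\}$, for $1\leq i\leq 2|H|$;
\item one fixed point $\infty$.
\end{itemize}
Let $\rho=\rho_{n-1}$ be the involution that makes the following exchanges, for all $u\in H$, and fixes every other point:
\begin{align*}
(ua,i)&\leftrightarrow(ub,i+1)&&(1\leq i<m),\\
(uc,i)&\leftrightarrow(uhH,i)&&(1\leq i\leq2|H|),\\
\infty\leftrightarrow(H,1),&\quad(H,2)\leftrightarrow(H,3).
\end{align*}
The points $uhH$ are distinct because $H\cap hHh^{-1}=1$. The involution $\rho$ commutes with $H$, so $\Gamma=\langle G,\rho\rangle$ is a quotient of $W_n$. It is transitive of prime degree, and hence primitive.

Every element of $G$ is an even permutation, since the non-trivial orbits come in isomorphic pairs. The involution $\rho$ is a product of $(m-1)|H|+2|H|^2+2$ transpositions, so it is even too.

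Put $U=Ha\cup Hb\cup Hc\subseteq G$ and $U'=\{H\}\cup\{uhH:u\in H\}\subseteq G/H$. The number of $g\in G$ for which $gU$ meets $U$ or $gU'$ meets $U'$ is at most
\[9|H|^2+|H|(|H|+1)^2<10|H|^3\leq|G| .\]
For any other $g$, the supports of $\rho$ and $g\rho g^{-1}$ meet only in $\infty$, so the commutator of these two permutations is a $3$-cycle. A primitive group containing a $3$-cycle contains the alternating group \cite[Theorem 13.3]{Wie}. Thus $\Gamma=A_\ell$.

Finally, $\rho$ fixes $V\times\{1\}$ pointwise. For $1\leq j\leq n-1$, the orbit of $(1,1)$ under $\langle\rho_j,\dots,\rho_{n-1}\rangle$ is therefore $\langle\rho_j,\dots,\rho_{n-2}\rangle\times\{1\}$. Since $G$ is regular on $G\times\{1\}$, condition (1) of Lemma~\ref{lem:Cgroup} holds.
\end{proof}

\begin{lem}\label{lem:covers}
Let $k\geq2$ and let $L$ be a normal subgroup of finite index in $W_k$. There is a roomy $k$-polytope with group $W_k/M$ for some $M\leq L$.
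\end{lem}

\begin{proof}
We may assume that $L\leq W_k^+$, and we use induction on $k$. If $k=2$, take a polygon whose number of vertices is at least $80$ and is a multiple of $[W_2^+:L]$.

Let $k\geq3$. There is a roomy $(k-1)$-polytope with group $H=W_{k-1}/M'$, where $M'\leq L\cap W_{k-1}$. Proposition~\ref{prop:alternating} gives an epimorphism $\theta\colon W_k\to A_\ell$ onto a string C-group, with $\ker\theta\cap W_{k-1}=M'$ and $\ell>10|H|^3$. Put $M=L\cap\ker\theta$ and $G=W_k/M$. Then $M\cap W_{k-1}=M'$. So the facet stabiliser of $G$ is $H$, and it embeds in $A_\ell$. By Lemma~\ref{lem:Cgroup}(2), $G$ is the group of a finite orientably regular polytope.

Proper subgroups of $A_\ell$ have index at least $\ell$. Applied to the image of the vertex stabiliser, this shows that there are at least $\ell$ vertices. Applied to centralisers, it shows that at most $|H|^2|A_\ell|/\ell<|A_\ell|$ elements $h\in A_\ell$ satisfy $H\cap hHh^{-1}\neq1$. A preimage in $G$ of any other element has the required property.
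\end{proof}

\section{Chiral extensions with a prescribed chirality group}

We now prove the converse of Proposition~\ref{prop:necessary}, first for groups and then for polytopes.

\begin{prop}\label{prop:construction}
Let $\Pi$ be a signed group and let $X$ be a finite $\Pi$-admissible group. There is a constant $c$ with the following property. Suppose that $T\trianglelefteq\Pi$ is free of rank at least $c$, and that $\Pi/T\cong A_\ell$ with $\ell\geq c$. Then $\Pi^+$ has a normal subgroup $N$ of finite index such that $N\leq T$ and $X(N)\cong X$.
\end{prop}

We outline the argument first. We choose a normal subgroup $R\leq\Pi^+$ of $\Pi$ and regard its cosets as flags, white if they lie in $\Pi^+$ and black otherwise. We take one copy of this set of flags for each element of a finite group $Y\geq X$, and link the copies by a homomorphism $R\to Y$. An element of $R$ then permutes the copies over each flag. We look for elements that act as a given $x\in X$ over the white flags and trivially over the black ones. Admissibility provides them up to errors in the centre of $X$. Each error is removed by a word that acts over one flag only (Lemma~\ref{lem:words}).

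Let $\phi$ and $C$ be as in the definition of admissibility. Write $Z=Z(X)$, and let $\iota_x$ be the automorphism $y\mapsto xyx^{-1}$ of $X$. Put
\[C_0=C\cap\ol C,\qquad D=\phi^{-1}(\Inn(X)).\]
Fix a finite perfect group $S$ whose centre contains $Z$. For instance, take a product of groups $\mathrm{SL}_e(q)$, one for each cyclic factor $\bZ_e$ of $Z$, where $q>3$ is a prime with $q\equiv1\pmod e$. If $Z=1$, take $S=1$. Let
\[c=\max\{5,\ [\Pi:C_0],\ |S|+1\},\]
let $T$ be as in the proposition, and define $R=T\cap D\cap\ol D$. Then $R\leq\Pi^+$ is normal of finite index in $\Pi$, and it is free of some rank $d\geq c$.

\begin{lem}\label{lem:inner}
$\phi(R)=\phi(R\cap\ol C)=\Inn(X)$.
\end{lem}

\begin{proof}
Clearly $\phi(R)\leq\Inn(X)$. The image of $C_0$ in $A_\ell$ is normal and has index less than $|A_\ell|$, so $C_0T=\Pi$. Given $x\in X$, choose $g\in\ol C$ with $\phi(g)=\iota_x$, and write $g=g_0t$ with $g_0\in C_0$ and $t\in T$. Then $t\in\ol C\leq\ol D$ and $\phi(t)=\iota_x$. Hence $t\in R\cap\ol C$.
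\end{proof}

As $R$ is free, there is a homomorphism $f\colon R\to X$ such that
\begin{equation}\label{eq:lift}
\phi(g)=\iota_{f(g)}\qquad(g\in R).
\end{equation}
Let $L$ be the intersection of the $\Pi$-conjugates of $\ker f$. It is normal of finite index in $\Pi$, and $L\leq C_0$.

For a homomorphism $\beta$ defined on $R$ and for $w\in\Pi$, we write $\beta_w(g)=\beta(w^{-1}gw)$. The comparison of ranks in the next proof is a standard device; see \cite{EM}.

\begin{lem}\label{lem:chi}
For every sufficiently large prime $p$ there is an epimorphism $\chi\colon R\to\bZ_p$ such that $\chi_w$ is not a multiple of $\chi$ for any $w\in\Pi\setminus R$.
\end{lem}

\begin{proof}
The finite group $\Pi/R$ acts on $\Hom(R,\bQ)$. If $R\leq R'\leq\Pi$, then by transfer the vectors fixed by $R'$ form a copy of $\Hom(R',\bQ)$. Let $\Pi_1$ be the normal subgroup of $\Pi$ formed by the elements that act as scalars. We claim that $\Pi_1=R$.

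Let $w\in T\setminus R$. By Schreier's formula, $\langle R,w\rangle$ is free of rank $d'$ with $2\leq d'<d$. The fixed space of $w$ has dimension $d'$, so $w\notin\Pi_1$. Thus $\Pi_1\cap T=R$, and $\Pi_1/R$ embeds as a normal subgroup of $A_\ell$.

Suppose that $\Pi_1\neq R$. Then $\Pi_1T=\Pi$, and $\Pi_1/R\cong A_\ell$ is perfect, so it acts trivially. It follows that $\Hom(T,\bQ)\cong\Hom(\Pi,\bQ)$. This is impossible, since $T$ is free and non-trivial while $\Pi$ is generated by involutions. The claim is proved.

So each non-trivial element of $\Pi/R$ acts on $\Hom(R,\bZ)$ by a non-scalar matrix, which remains non-scalar modulo every large prime $p$. The eigenvectors of all these matrices lie in at most $d\,[\Pi:R]$ proper subspaces of $\Hom(R,\bZ_p)$. For large $p$, some non-zero $\chi$ avoids these subspaces.
\end{proof}

Fix $p$ and $\chi$ as in the lemma, with $p\nmid[R:L]$. Take $p$ copies $S_1,\dots,S_p$ of $S$, and form the wreath product
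\[E=E_0\rtimes\langle\tau\rangle,\qquad E_0=S_1\times\dots\times S_p,\]
where $\tau$ has order $p$ and permutes the copies cyclically. We embed $Z$ diagonally in $E_0$, so that it is central in $E$.

\begin{rem}\label{rem:wreath}
Since $E_0$ is perfect, every homomorphism $E\to\bZ_p$ is a multiple of the projection onto $E/E_0\cong\bZ_p$. Moreover, a normal subgroup of $E$ that contains an element $g\notin E_0$ is all of $E$. Indeed, $g$ moves $S_1$ to another factor, so $[[a,g],b]=[a,b]$ for $a,b\in S_1$. The subgroup therefore contains $S_1$, and hence $E_0$.
\end{rem}

Choose a free basis $g_1,\dots,g_d$ of $R$ with $\chi(g_1)=1$ and $\chi(g_i)=0$ for $i>1$; this is possible by Nielsen transformations. Define $\pi\colon R\to E$ by sending $g_1$ to $\tau$ and $\{g_2,\dots,g_d\}$ onto $S_1$. Then $\pi$ is onto, and its composition with $E\to\bZ_p$ is $\chi$. The subgroup $\ker\pi_w$ is normal in $R$ and depends only on the coset $wR$.

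\begin{lem}\label{lem:words}
For every $z\in E_0$ there is $\mu_z\in L$ such that $\pi(\mu_z)=z$ and $\pi_w(\mu_z)=1$ for all $w\in\Pi\setminus R$.
\end{lem}

\begin{proof}
Since $p\nmid[R:L]$, we have $\chi(L)\neq0$. So $\pi(L)=E$ by Remark~\ref{rem:wreath}.

Let $w\notin R$. If $\chi$ vanished on $\ker\pi_w$, it would factor through $\pi_w$. It would then be a non-zero multiple of $\chi_w$, contrary to Lemma~\ref{lem:chi}. Hence $\pi(\ker\pi_w)=E$ as well.

If two normal subgroups of $R$ have images containing $E_0$, then so does their intersection, because it contains their commutator and $E_0$ is perfect. Apply this to $L$ and the finitely many subgroups $\ker\pi_w$ with $w\notin R$.
\end{proof}

\begin{lem}\label{lem:independent}
Let $P=\bigcap_{w\in\Pi}\ker\pi_w$. Then $R=LP$.
\end{lem}

\begin{proof}
Let $g\in R$, and choose a multiple $k$ of $[R:L]$ with $k\equiv1\pmod p$. Then $g^k\in L$. The element $g'=g^{1-k}$ is a $p$-th power in $R$, so $z(w)=\pi_w(g')$ lies in $E_0$ for all $w$. Let $w$ run over a transversal of $R$ in $\Pi$, and put
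\[\nu=\prod_w w\,\mu_{z(w)}\,w^{-1}\in L .\]
By Lemma~\ref{lem:words}, $\pi_w(\nu)=z(w)$ for each $w$ in the transversal. Hence $\nu^{-1}g'\in P$, and $g=g^k\nu\cdot\nu^{-1}g'\in LP$.
\end{proof}

We can now link the copies. Form the central product
\[Y=(X\times E)/\{(z,z^{-1}):z\in Z\}.\]
It contains $X$ and $E$ as commuting subgroups that meet in $Z$. Define a homomorphism $\psi\colon R\to Y$ by $\psi(g)=f(g)\pi(g)$. To each $g\in R$ we attach the function
\[\widehat g\colon\Pi\to Y,\qquad \widehat g(w)=\psi(w^{-1}gw).\]
The map $g\mapsto\widehat g$ is a homomorphism for pointwise multiplication. Its kernel $J_0$ is the intersection of the conjugates of $\ker\psi$, so it is normal of finite index in $\Pi$. Let $\widehat R$ be its image. We have
\begin{equation}\label{eq:translate}
\widehat{vgv^{-1}}(w)=\widehat g(v^{-1}w)\qquad(v,w\in\Pi).
\end{equation}

\begin{lem}\label{lem:central}
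The group $\widehat R$ contains every function $\Pi\to Z$ that is constant on the cosets of $R$.
\end{lem}

\begin{proof}
Let $z\in Z$. All conjugates of $\mu_z$ lie in $\ker f$, so $\widehat{\mu_z}(w)=\pi_w(\mu_z)$. This equals $z$ for $w\in R$, because $z$ is central in $E$, and it equals $1$ for $w\notin R$. By \eqref{eq:translate}, the translates of these functions also lie in $\widehat R$, and they generate the required group.
\end{proof}

For $x\in X$ define $\eta_x\colon\Pi\to X$ by
\[\eta_x(w)=\begin{cases}\phi(w)^{-1}(x)&\text{if }w\in\Pi^+,\\ 1&\text{otherwise.}\end{cases}\]
The map $x\mapsto\eta_x$ is an injective homomorphism.

\begin{lem}\label{lem:eta}
For every $x\in X$ we have $\eta_x\in\widehat R$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inner} there is $g\in R\cap\ol C$ with $\phi(g)=\iota_x$. Since $L\leq C_0$, Lemma~\ref{lem:independent} allows us to assume that $g\in P$. Then $\widehat g(w)=f(w^{-1}gw)$ lies in $X$, and by \eqref{eq:lift} it induces the inner automorphism $\phi(w^{-1}gw)$.

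If $w\in\Pi^+$, this automorphism is $\phi(w)^{-1}\iota_x\phi(w)=\iota_{\eta_x(w)}$. If $w\notin\Pi^+$, it is trivial, because $w^{-1}\ol Cw=C$. Hence the function $\zeta=\eta_x^{-1}\widehat g$ takes its values in $Z$.

For $s\in R$ and $w\in\Pi$ we have
\[\widehat g(ws)=f(s)^{-1}\,\widehat g(w)\,f(s),\qquad \eta_x(ws)=f(s)^{-1}\,\eta_x(w)\,f(s),\]
the second by \eqref{eq:lift}. Thus $\zeta(ws)=\zeta(w)$. Lemma~\ref{lem:central} gives $\zeta\in\widehat R$, and so $\eta_x=\widehat g\,\zeta^{-1}\in\widehat R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
Let
\[J=\{g\in R:\widehat g=\eta_x\text{ for some }x\in X\}.\]
By Lemma~\ref{lem:eta}, $J/J_0\cong X$. For $v\in\Pi^+$ we have $\eta_x(v^{-1}w)=\eta_{\phi(v)(x)}(w)$, so $J\trianglelefteq\Pi^+$ by \eqref{eq:translate}.

The functions attached to elements of $J$ are trivial outside $\Pi^+$. By \eqref{eq:translate}, those attached to elements of $\ol J$ are trivial on $\Pi^+$. Therefore $J\cap\ol J=J_0$. The subgroup $N=\ol J$ is normal of finite index in $\Pi^+$ and lies in $R\leq T$, and $X(N)=J/J_0\cong X$.
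\end{proof}

\subsection{The intersection property}
It remains to see that these groups come from polytopes. Let $\cK$ be a roomy $(n-1)$-polytope with group $G$, and let $\Pi=\Pi(\cK)$. For each prime $\ell$ in Proposition~\ref{prop:alternating}, let $T_\ell$ be the kernel of the resulting epimorphism $\Pi\to A_\ell=\langle\rho_0,\dots,\rho_{n-1}\rangle$. Both factors in \eqref{eq:amalgam} embed in $A_\ell$, and $|G|>2|H|$. By Lemma~\ref{lem:free}, $T_\ell$ is free and its rank tends to infinity with $\ell$.

\begin{prop}\label{prop:IP}
Let $N\trianglelefteq\Pi^+$ with $N\leq T_\ell$ and $N\neq\ol N$. Then $\Pi^+/N$ is the automorphism group of a chiral extension of $\cK$.
\end{prop}

\begin{proof}
Put $\sigma_i=s_iN$, and consider the homomorphism $\Pi^+/N\to A_\ell$ that sends $\sigma_i$ to $\rho_{i-1}\rho_i$. If $\rho_{i-1}$ and $\rho_i$ commuted, then $A_\ell$ would be a product of two non-trivial commuting subgroups. So each $\sigma_i$ has order at least $3$.

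The subgroup $\langle\sigma_1,\dots,\sigma_{n-2}\rangle$ is a quotient of the rotation group $G^+$ of $\cK$, and it maps onto the copy of $G^+$ in $A_\ell$. Hence it is isomorphic to $G^+$, and the homomorphism is injective on it.

Let $g$ lie in the left-hand side of \eqref{eq:IP}. Since $A_\ell$ is a string C-group, the image of $g$ lies in
\[G^+\cap\langle\rho_{j-1},\dots,\rho_{n-1}\rangle=G^+\cap\langle\rho_{j-1},\dots,\rho_{n-2}\rangle .\]
As $\cK$ is orientably regular, this is the image of $\langle\sigma_j,\dots,\sigma_{n-2}\rangle$. Injectivity gives \eqref{eq:IP}, and Lemma~\ref{lem:rotary} applies. The polytope is chiral because $N\neq\ol N$.
\end{proof}

Propositions~\ref{prop:necessary}, \ref{prop:construction} and \ref{prop:IP} combine to give the result with prescribed facets.

\begin{thm}\label{thm:facets}
Let $\cK$ be a roomy polytope and let $X$ be a non-trivial finite group. Then $X$ is the chirality group of a chiral extension of $\cK$ if and only if $X$ is $\Pi(\cK)$-admissible. In that case it is the chirality group of infinitely many finite chiral extensions of $\cK$.
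\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Conversely, for each large $\ell$ as above, Proposition~\ref{prop:construction} gives a subgroup $N\leq T_\ell$ of finite index with $X(N)\cong X$. As $X\neq1$, we have $N\neq\ol N$, and Proposition~\ref{prop:IP} gives a finite chiral extension of $\cK$. Its group maps onto $A_\ell$, so infinitely many extensions arise.
\end{proof}

By Remark~\ref{rem:toroids}, every sufficiently large regular cubic toroid therefore has chiral extensions with any prescribed non-trivial finite abelian chirality group.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:necessary}. Assume (3), and let $\phi\colon W_n^+\to\Aut(X)$ and its kernel $C$ show that $X$ is $W_n$-admissible. By Lemma~\ref{lem:covers} there is a roomy $(n-1)$-polytope $\cK$ with group $W_{n-1}/M$, where $M\leq C\cap\ol C$. Since $C\cap\ol C$ is normal in $W_n$, it contains the normal closure of $M$. So $\phi$ factors through $\Pi(\cK)^+$, and the group $\phi(\ol C)$ is unchanged. Thus $X$ is $\Pi(\cK)$-admissible, and Theorem~\ref{thm:facets} gives (2). The corollary now follows from Proposition~\ref{prop:examples}.
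\end{proof}

\begin{rem}
The same argument settles the case of hypermaps considered in \cite{BJNS}. Finite orientably regular hypermaps correspond to the normal subgroups of finite index in $\Delta^+$, where $\Delta=\bZ_2*\bZ_2*\bZ_2$. Proposition~\ref{prop:alternating} with $n=3$ gives epimorphisms $\Delta\to A_\ell$ for infinitely many $\ell$, and their kernels are free of rank $1+|A_\ell|/2$. By Propositions~\ref{prop:necessary} and \ref{prop:construction}, a finite group is the chirality group of such a hypermap if and only if it is $\Delta$-admissible.
\end{rem}

\end{document}
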